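# Ergodicity of the isoperiodic foliation on moduli spaces of real curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isoperiodic foliation on the space of real holomorphic differentials has obvious first integrals: the area and the periods of the real ovals. For every topological type of real curve we determine whether the foliation is ergodic on their generic levels. In particular, it is ergodic on the unit area differentials on curves of genus $g\ge3$ without real points. For most types we also prove that every leaf with injective periods is dense in its level. The results are reduced, by degeneration, to the connectedness of period fibers on bordered surfaces with one handle.

## 1. Introduction

### 1.1. Overview

A real curve is a compact connected Riemann surface $C$ of genus $g$ with an antiholomorphic involution $\sigma$. A nonzero holomorphic differential $\omega$ on $C$ is *real* if $\sigma^*\omega=\overline\omega$. Its period is the homomorphism
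$$p:H_1(C,\mathbb Z)\to\mathbb C,\qquad p(\gamma)=\int_\gamma\omega .$$
The topological type of $(C,\sigma)$ is that of the surface $N=C/\sigma$, whose boundary circles are the *ovals* of the curve. There are two families.

- The *dividing* types $S_{h,k}$: $N$ is orientable of genus $h$ with $k\ge1$ ovals, and $g=2h+k-1$.
- The *non-dividing* types $N_{m,k}$: $N$ has $m\ge1$ crosscaps and $k\ge0$ ovals, and $g=m+k-1$.

Let $\Omega(N)$ be the moduli space of real differentials of type $N$. For $g\geq 2$, the deformations with locally constant period form a foliation of $\Omega(N)$ of real dimension $2g-3$, the *real isoperiodic foliation*. The area and the periods of the ovals are constant along its leaves. We ask whether there are other invariants.

The answer depends on the type. If $N$ is planar, a real differential is the same thing as a harmonic function that is constant on each boundary circle. Its periods are the charges and the potential differences of a condenser. They are all well defined on moduli space up to finite ambiguity, so the leaves are closed. If $N$ is closed and non-orientable, the area is the only visible invariant.

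Over the complex numbers the isoperiodic foliation is ergodic on the levels of the area [Mc, CDF, Ha]. This says nothing about the real locus, which has measure zero. The real locus is also not preserved by $\mathrm{SL}(2,\mathbb R)$, and typical measured foliations on non-orientable surfaces have closed leaves [No, DN]. We show that the foliation is nevertheless ergodic for all types outside a short list.

### 1.2. Statement of results

**Definition 1.1.** A *level* is the subset of $\Omega(N)$ on which the area and the absolute values of the periods of the ovals take prescribed values. It is *non-resonant* if the only rational relations between the periods of the ovals are those that hold between their homology classes.

Almost every level is non-resonant. Ergodicity always refers to the Lebesgue class of the level. Our main result is

**Theorem 1.2.** *Suppose that $g\ge3$, and that $N=S_{h,k}$ with $h\ge1$ or $N=N_{m,k}$ with $m\ge3$. Then the real isoperiodic foliation is ergodic on every non-resonant level of $\Omega(N)$.*

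*For every other type of genus $g\ge2$, it has a non-constant continuous first integral on every non-resonant level.*

Thus for $g\ge3$ ergodicity holds exactly for dividing curves with at most $g-1$ ovals and for non-dividing curves with at most $g-2$ ovals. In these cases almost every leaf is dense in its level. The next result gives an explicit criterion. Call a differential, or a leaf, *injective* if its period $p$ is injective.

**Theorem 1.3.** *Suppose that $N=S_{h,k}$ with $h\ge1$ and $k\ge3$, or that $N=N_{m,k}$ with $m\ge3$ and $g\ge4$. Then every injective leaf is dense in its level.*

Some restriction on the type is needed (Remark 5.3).

**Corollary 1.4.** *On the space of unit area real differentials on genus $g\geq 2$ curves without real points, the isoperiodic foliation is ergodic if and only if $g\ge3$. If $g\ge4$, every injective leaf is dense.*

The dynamics comes from the following topological statement.

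**Theorem 1.5.** *Let $k\ge2$. On the space of homologically marked real differentials of type $S_{1,k}$, the fiber of the period map over any injective period of positive area is non-empty and connected.*

We do not treat resonant levels or the closures of non-injective leaves.

### 1.3. Strategy of the proof of Theorems 1.2 and 1.3

A real differential defines a flat structure on $N$ with an oriented horizontal foliation. We first show that, unless $N$ is planar, every injective leaf contains either a surface with a one-sided closed horizontal trajectory or a surface from which a torus splits off. Cutting along the trajectory removes a crosscap, and splitting off the torus removes a handle. This reduces the theorems by induction to the types $S_{1,k}$ and $N_{3,k}$.

In type $S_{1,k}$ we connect all splittings into a torus and a planar surface, by moving thin parallelograms from one piece to the other. This gives Theorem 1.5. The dynamics is then that of an explicit group on the space of periods.

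In type $N_{3,k}$ the cutting process may end with a planar surface and three Möbius bands, and planar surfaces carry no dynamics. We show that each Möbius band acts on the periods of the planar surface by partial reflections. A Euclidean algorithm on these reflections leads to a configuration that contains a handle.

### 1.4. Notes and references

Ergodicity of the complex foliation is due to McMullen [Mc] in genus two and three. In general it is due to Calsamiglia, Deroin and Francaviglia [CDF] and to Hamenstädt [Ha]. The deduction of dynamics from connectedness of period fibers, used in Section 5, is the transfer principle of [CDF]. We also use the surgeries of that paper and two of its results, recalled in Theorem 3.1. For strata, see Winsor [W1, W2] and Chaika and Weiss [CW]. The ordering of small steps in Section 5 is similar to an argument in [W2, §2].

The closest work on surfaces with boundary concerns meromorphic forms with simple poles [CD, ACD]. There the ovals are replaced by half-infinite cylinders, along which zeros move freely. Here the ovals confine the zeros, and the area is finite. Differentials with real periods on complex curves are studied in [KLS], and period fibers of certain meromorphic forms on real hyperelliptic curves in [Bo]. We know of no earlier ergodicity or density result for the foliation considered here.

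### 1.5. Organization of the paper

Section 2 describes the period map and treats the non-ergodic types. Section 3 contains the surgeries and the degeneration result. Section 4 deals with planar surfaces and with three crosscaps. Theorem 1.5 is proved in Section 5, and Theorems 1.2 and 1.3 in Section 6. The Appendix contains the required facts about the action on periods.

## 2. The period map on the real Hodge bundle

### 2.1. Flat structures and periods

We refer to [Na] for moduli of real curves. Integrating a real differential gives branched charts on $N$ with transitions $z\mapsto z+c$ or $z\mapsto\bar z+c$. We call $N$ with this structure a *surface*, and usually denote it by $X$. The direction "right" is globally defined, "up" is defined on oriented subsets, and the ovals are horizontal.

A period satisfies $p\circ\sigma_*=\bar p$. It is therefore equivalent to a pair
$$(x,y)\in H^1(N,\mathbb R)\times H_1(N,\mathbb R),\qquad x=[\Re\,\omega],\qquad u(y)=\tfrac12\int_C u\wedge\Im\,\omega\quad\text{for }u\in H^1(N,\mathbb R).$$
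The area of $N$ is $x(y)$. Since $\ker p$ is $\sigma$-invariant, $p$ is injective if and only if $x$ is injective on $H_1(N,\mathbb Q)$ and $u\mapsto u(y)$ is injective on $H^1(N,\mathbb Q)$.

The complex period map is a submersion [CDF, §3.2], and it commutes with the real structures. Hence $X\mapsto(x,y)$ is a submersion on marked real differentials. Let $B\subset H_1(N,\mathbb Z)$ be generated by the classes $b_1,\dots,b_k$ of the ovals. A level is locally the preimage of a smooth quadric
$$\mathcal Q=\{(x,y):\ x|_B=q,\ x(y)=A\}.$$
If the level is non-resonant, each rational relation between the periods defines a null subset of $\mathcal Q$. So the injective surfaces form a conull, hence dense, subset of the level.

**Lemma 2.1.** *Let $X$ be injective, and let $\gamma$ be a two-sided simple closed curve in the interior of $N$ made of horizontal segments. Then $\gamma$ separates $N$. If moreover $x(\gamma)=0$, then one side of $\gamma$ is orientable and contains no oval.*

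*Proof.* The class $u\in H^1(N,\mathbb Z)$ dual to $\gamma$ satisfies $u(y)=0$. Hence $u=0$, and $\gamma$ separates. If $x(\gamma)=0$, then $\gamma$ bounds a real $2$-chain. This chain is constant on each side of $\gamma$, and a side on which it is nonzero is orientable and has no other boundary. ∎

### 2.2. Sections

A *section* of a level $\mathcal L$ is a continuous map $\tau$ from a manifold $T$ to $\mathcal L$ whose composition with the period map is a submersion to $\mathcal Q$. We allow $\tau$ to be defined only locally, provided that the leaf of $\tau(t)$ is well defined.

In a foliated chart, a saturated set is the preimage of a subset of $\mathcal Q$, and holonomy maps are smooth. This gives two facts that we use freely.

- The saturation $\operatorname{Sat}(T)$ of $\tau(T)$ is open in $\mathcal L$.
- For a saturated Borel set $Z$, the set $\tau^{-1}(Z)$ is null if and only if $Z\cap\operatorname{Sat}(T)$ is null.

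### 2.3. The non-ergodic types

We prove the second part of Theorem 1.2. The period map is open, so it suffices to find a continuous function of $(x,y)$ that is invariant under change of marking and is constant on no open subset of $\mathcal Q$.

For $S_{0,k}$ and $N_{1,k}$, the classes $\pm b_i$ span $H_1(N,\mathbb R)$. Changes of marking thus act through a finite group, and we take an invariant Euclidean norm of $y$.

For $N_{2,k}$, the quotient $H_1(N,\mathbb R)/(B\otimes\mathbb R)$ is a line with an invariant lattice. We take the absolute value of the image of $y$.

For $S_{1,1}$ and $N_{3,0}$, homology modulo torsion is $\mathbb Z^2$. We take the minimum on $\mathbb Z^2\setminus0$ of the positive definite form $\gamma\mapsto x(\gamma)^2+\det(y,\gamma)^2$. ∎

## 3. Surgeries on real forms and degeneracy

### 3.1. Schiffer variations and slit sums

*Twin segments* are segments of equal length and direction that leave the same zero. Suppose that their union is an embedded star. Cut along them, and close each of the resulting sectors by gluing its two sides. This splits the common origin and identifies the endpoints. As the length grows from $0$, we obtain a continuous isoperiodic path, the *Schiffer variation* along the segments [CDF, §5.1]. On $C$ we perform it on a lift of the star and on its conjugate, so the result is real.

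Two twin segments that end at the same point, different from their origin, and are otherwise disjoint form a *bigon*.

Let $X'$ be a surface and $S$ a closed translation surface. Choose in each a short segment made of regular interior points, with the same vector for some local orientation of $X'$. Cutting along both and regluing crosswise gives a *slit sum* $X'\#S$. Its periods are the direct sum of those of $X'$ and $S$. The slits can be moved, turned and shortened continuously, and a short enough slit can be carried along any path of surfaces. So the leaf of $X'\#S$ depends only on the leaves of $X'$ and $S$. Here an orientable $X'$ is understood to be oriented.

Lengthening or shortening a slit is a Schiffer variation. If a bigon bounds an orientable subsurface without ovals, then cutting along it and closing up both sides exhibits the surface as a sum along a long slit. Its leaf therefore contains a slit sum.

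We will use two results on closed translation surfaces.

**Theorem 3.1** ([CDF, §5.3 and Theorem 1.5]). *Let $h\ge2$.*

1. *Every translation surface of genus $h$ with injective periods can be deformed isoperiodically to a slit sum of two translation surfaces of smaller genus.*
2. *The isoperiodic foliation on translation surfaces of genus $h$ and given area is ergodic.*

The first item is stated there as a degeneration to a form with one node and no zero component. The node is separating when the periods are injective.

### 3.2. Zipping and opening

**Lemma 3.2** (Zipping). *Let $\Sigma$ be a compact surface mapped into $X$, injectively except at finitely many boundary points. Let $\gamma$ be a component of $\partial\Sigma$, mapped either onto an oval or into the interior of $N$. Suppose that $\gamma$ is divided into horizontal edges whose interiors are embedded, disjoint and free of zeros. Then, after finitely many Schiffer variations along edges of $\gamma$, either all its edges point the same way along $\gamma$, or two of them form a bigon.*

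*Proof.* If the edges do not all point the same way, two consecutive edges $e,e'$ leave their common vertex to the right. Say $|e|\le|e'|$. The variation along initial segments of $e$ and $e'$ glues these segments together in $\Sigma$, and preserves the hypotheses.

After a short variation, the origin of the two remaining segments is a new zero, distinct from their endpoints. Either they form a bigon, or the variation can be continued up to the end of $e$. In the second case the number of edges decreases. ∎

Suppose that a horizontal path heading right passes through a zero. On each side it makes an angle $(2j+1)\pi$. If $j\ge1$, the first and the last vertical prongs on that side are twins, and a short variation along them reduces the angle to $\pi$. We call this *opening* the path.

Let $\Omega^\circ(N)\subset\Omega(N)$ be the open set of surfaces with no zero on the ovals. On such a surface each oval bounds a horizontal cylinder, its *collar*.

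**Lemma 3.3.** *A leaf on which all ovals have nonzero period meets $\Omega^\circ(N)$.*

*Proof.* Apply Lemma 3.2 with $\Sigma=N$ to each oval. A bigon would be a whole oval of period zero, so it does not occur. Then open the oval at its remaining zeros. ∎

The hypothesis holds on every non-resonant level, except in type $S_{h,1}$, which is treated in Section 6.3. Since $\Omega^\circ(N)$ is open, it suffices to prove the theorems for the induced foliation on it. **From now on, leaves and levels are taken in $\Omega^\circ(N)$.** In dividing types we also fix an orientation and a numbering of the ovals. This replaces each level by a finite cover, so it only strengthens the statements.

A *core* is a one-sided closed horizontal trajectory without zeros. Cutting along a core gives a surface with one more oval, of twice the length, which we call a *mirror*. Conversely, any oval without zeros can be glued to itself by the antipodal map. These operations preserve rational homology and the pair $(x,y)$. In particular, isoperiodic paths of the cut surface give isoperiodic paths of the original one.

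### 3.3. Degeneracy

**Proposition 3.4.** *If $N$ is not planar, every injective leaf contains a surface with a core or a slit sum.*

*Proof.* In genus one, $N$ is a flat Möbius band or Klein bottle, and it has a core. Let $g\ge2$, and choose $X$ in the leaf with as few zeros as possible.

In period coordinates we can move each zero $z$ of $C$ vertically by a small amount $t_z$, subject to $t_{\sigma z}=-t_z$. The height of a path from $z$ to $z'$ changes by $t_{z'}-t_z$, which is a nonzero linear form if $z\ne z'$. After a generic such move, every horizontal saddle connection of $C$ is a loop.

These loops project to two-sided loops in $N$, which separate by Lemma 2.1. Let $K$ be the union of a zero of $N$ and the $n$ loops based at it. A regular neighborhood of $K$ is planar, with $n+1$ boundary circles, and these circles lie in distinct components of $N\setminus K$.

The complement in $C$ of the zeros and the horizontal saddle connections is a union of cylinders and minimal domains [Str, §11]. If there were no minimal domain, $N$ would consist of planar pieces glued along separating annuli, together with Möbius bands. As $N$ is not planar, there would then be a core. So let $M$ be a minimal domain.

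*Case 1: the closure of $M$ contains only one zero.* No zero is fixed by $\sigma$, so $\sigma M\ne M$. Thus $M$ embeds in $N$ as an orientable component of $N\setminus K$ without ovals, for some $K$ as above. Since $N$ is not closed and orientable, $K$ contains a loop.

The metric completion $\Sigma$ of $M$ has connected boundary, made of distinct loops of $K$. By Stokes' formula $x(\partial\Sigma)=0$, so the edges of $\partial\Sigma$ can never all point the same way. Lemma 3.2 therefore produces a bigon. It is two-sided, because the surgeries take place in an orientable neighborhood of $K$. By Lemma 2.1 it bounds an orientable subsurface without ovals, and the leaf contains a slit sum.

*Case 2: the closure of $M$ contains at least two zeros.* Choose one of them, $z$, with a separatrix that is dense in $M$, and let $z'$ be another. The separatrix crosses a vertical prong of $z'$ at an arbitrarily small distance $\delta$ from $z'$. Move the zeros along a segment in $t$-space on which this distance decreases linearly from $\delta$ to $0$.

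There is a first time at which our piece of separatrix meets a zero $z''$. We have $z''\ne z$, because a horizontal loop persists under small moves and would have been present earlier.

If $z''=\sigma z$, the new saddle connection projects to a one-sided horizontal loop. Opening it on both sides gives a core.

Otherwise, perturb $t$ generically in the hyperplane on which this saddle connection stays horizontal. Then every horizontal saddle connection that is not a loop joins $z$ and $z''$, or their conjugates. Exchanging names if necessary, some go to the right from $z$ to $z''$. Let $e$ be a shortest one.

A short variation along all the rightward prongs of $z$ moves $z$ to the right. It shortens all the rightward connections from $z$ to $z''$ equally, and preserves the lengths of the loops. After finitely many such steps, $e$ is shorter than every loop at $z$.

If no other rightward connection from $z$ to $z''$ had length $|e|$, the variation of length $|e|$ would merge the two zeros, contradicting the choice of $X$. So there is a bigon. It lifts to a closed curve in $C$, hence is two-sided, and we conclude as in Case 1. ∎

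**Corollary 3.5.** *Let $L$ be an injective leaf.*

1. *If $N$ is orientable of positive genus, $L$ contains a slit sum $X'\#E$ with $E$ a torus.*
2. *If $N$ is non-orientable, $L$ contains a surface with a core.*
3. *If $N=N_{m,k}$ with $m\ge2$, the core can be chosen with non-orientable complement.*

*Proof.* The first item follows from Proposition 3.4 and Theorem 3.1(1). The second follows by induction on the genus: in a slit sum $X'\#S$, the surface $X'$ is non-orientable and injective, and the slit can be kept away from a core of $X'$.

For the third, suppose that the complement of the core is orientable. It then has positive genus. By the first item, $L$ contains a sum $X'\#E$ in which $X'$ has a core. Place the slit vertically across this core, with its midpoint on it. A horizontal trajectory of $X'$ that leaves the slit at height $s$ returns to it at height $-s$.

Take the midpoint of the slit as the origin of $E$, and let $w\ne0$ be a point of order two. The horizontal flow of $E$ is minimal. By the symmetry $z\mapsto-z$, the trajectory through $w$ first meets the slit at opposite heights in the past and in the future. For a generic length of the slit it avoids the endpoints, and so it closes up to a core of $X'\#E$. The three choices of $w$ give three disjoint cores. The complement of each contains the other two. ∎

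## 4. Isoperiodic sets of planar surfaces

### 4.1. Charges and heights

On an oriented planar surface, $\Im\,\omega$ is the differential of a height function. Each oval $b_i$, with the boundary orientation, has a *charge* $q_i=x(b_i)\ne0$ and a *height* $v_i$. The charges add up to zero, and $q_i>0$ when the collar lies above the oval. We call the family $(q_i,v_i)$ the *datum* of the surface. It is equivalent to the periods, since $y=-\sum v_ib_i$. The *profile*
$$F(t)=\sum_{v_i<t}q_i$$
is the total length of the level set at height $t$.

**Lemma 4.1.** *All planar surfaces with a given datum lie in one leaf. A datum with distinct heights is realized if and only if its profile is positive between the extreme heights.*

*Proof.* Collapsing the components of the level sets gives a tree with a height function. Its edges are the horizontal cylinders, weighted by their circumferences, and its endpoints are the ovals. At each interior vertex, the weights above and the weights below have the same sum.

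Every such tree comes from a surface. To build the critical graph at a vertex, take a circle whose length is this common sum. Pinch it from below into circles of the lower weights, and pinch it from above, at other points, into circles of the upper weights.

We first show that surfaces with the same tree lie in one leaf. Twisting a cylinder is isoperiodic, so it suffices to connect two critical graphs at a given vertex. Attaching half-infinite cylinders turns each graph into a form
$$\sum_j\frac{r_j}{2\pi i}\,\frac{dz}{z-a_j}$$
on the sphere, with the same real numbers $r_j$ and with all zeros at height $0$. Join the two configurations $(a_j)$ by a path, and apply $\operatorname{diag}(1,\varepsilon)$ to it. This does not change its ends, and it confines all zeros to an arbitrarily thin band of heights. The path can then be truncated and glued into the given surface.

Next, a continuous deformation of the tree is realized by changing the heights of cylinders. This includes shrinking an interior cylinder to height zero, provided that we first twist it so that no zeros collide. Hence such deformations preserve the leaf.

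Finally, remove a segment of small height $\varepsilon$ at each endpoint and fold the remaining tree, as in [Sta]. Whenever two edges leave a vertex in the same direction, identify growing initial segments of them and add their weights. After subdividing at the heights of all vertices, each completed fold reduces the number of edges. The process ends with a segment, to which the removed legs are attached. This tree depends only on the datum and on $\varepsilon$, which proves the first claim.

For distinct heights and small $\varepsilon$, the weights of this tree are positive exactly when $F$ is. This proves the second claim. ∎

### 4.2. Reflections in a mirror

Let $X$ be an injective surface that becomes planar when cut along some disjoint cores. We call the datum of the cut surface a *datum of the leaf* of $X$. Its heights are distinct, and the only rational relation between its charges is that they add up to zero.

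**Lemma 4.2.** *Let $j$ be a mirror, and divide the other indices into two non-empty sets $I,J$, of total charges $q_I,q_J$. Suppose that both data*
$$\{(q_i,v_i)\}_{i\in I}\cup\{(-q_I,v_j)\},\qquad \{(q_i,v_i)\}_{i\in J}\cup\{(-q_J,v_j)\}$$
*are realized. Then we obtain another datum of the same leaf by the substitution*
$$(q_i,v_i)\mapsto(-q_i,\,2v_j-v_i)\quad(i\in I),\qquad q_j\mapsto q_I-q_J .$$

We say that $I$ is *reflected* in $j$. If $F_I$ and $F_J=F-F_I$ are the profiles of the two partial data, the new profile is $F_I(2v_j-t)+F_J(t)$.

*Proof.* Let $P_I,P_J$ realize the partial data. Their ovals at height $v_j$ have different lengths, say $d>d'$. Divide the longer one into consecutive arcs $s',s,u$, with $|s|=|s'|=(d-d')/2$ and $|u|=d'$. Glue $s$ to $s'$, and glue $u$ to the shorter oval, preserving the horizontal direction. Together with the gluings of the other mirrors, this gives a surface $Y$. It does not depend on the vertical orientations of $P_I$ and $P_J$.

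Consider the tree in which $P_I$, $P_J$ and the collar of $j$ meet at a trivalent vertex, at a height close to $v_j$. By Lemma 4.1 it gives surfaces in our leaf. We claim that, with suitable twists, they tend to $Y$ as this height tends to $v_j$.

If $P_I$ and $P_J$ lie on opposite sides of the vertex, the mirror has length $d-d'$ and faces the arc $s's$. Collapsing its Möbius band glues $s'$ to $s$.

If they lie on the same side, the mirror has length $d+d'$ and faces both ovals. The antipodal map sends the shorter oval to the middle of the longer one, and exchanges the two remaining arcs. These arcs are adjacent on the longer oval, so again the limit is $Y$.

Reversing the vertical orientation of $P_I$ gives the new datum and exchanges the two cases. So the surfaces with the new datum also lie in the leaf of $Y$. ∎

Topologically, this exchanges the two one-sided curves of a twice-holed projective plane. The same move appears in [DP].

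### 4.3. From three crosscaps to a handle

**Proposition 4.3.** *Every injective leaf of type $N_{3,k}$, $k\ge1$, contains a surface with a core whose complement is orientable.*

*Proof.* Apply Corollary 3.5(2). If the complement of the core is not orientable, apply it twice more. We obtain a datum with three mirrors and $k$ other ovals, which we call *true* ovals. Let $R$ be the sum of the absolute charges of the true ovals. It is unchanged by reflections.

*Step 1: making the profile large.* Let $v_1<v_2<v_3$ be the heights of the mirrors. Let $d_1,d_2$ be the lengths of the gaps $(v_1,v_2)$ and $(v_2,v_3)$, and let $\mu_1,\mu_2>0$ be the minima of $F$ on them.

Reflect everything below $v_2$ in the middle mirror. This is allowed, since $F_I$ and $F_J$ are the restrictions of $F$ to the two sides of $v_2$. That mirror becomes the lowest oval, and the new profile is $F(t)+F(2v_2-t)$ for $t>v_2$. The new gaps have lengths $\min(d_1,d_2)$ and $|d_1-d_2|$, and
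$$\mu_1'\ge\mu_1+\mu_2,\qquad \mu_2'\ge\begin{cases}\mu_1&\text{if }d_1>d_2,\\ \mu_2&\text{if }d_1<d_2.\end{cases}$$
Under iteration $\min(\mu_1,\mu_2)$ does not decrease, so $\mu_1\to\infty$. The case $d_1>d_2$ occurs infinitely often, because the other case replaces $(d_1,d_2)$ by $(d_1,d_2-d_1)$. So we may assume that $v_1$ is the lowest height and that $F>4R$ on $(v_1,v_3)$.

*Step 2: moving the true ovals above the mirrors.* Reflect in the lowest mirror the true ovals of negative charge that lie below $v_3$, if there are any. Here $F_I$ is positive between its extreme heights, is supported in $[v_1,v_3]$, and is at most $R$. So Lemma 4.2 applies.

Now all the true ovals below $v_3$ have positive charge. Reflect them in the highest mirror. Again $F_I\le R$. The function $F-F_I$ vanishes below $v_1$, is positive on $(v_1,v_3)$ and equals $F$ above $v_3$, so the lemma applies.

All true ovals now lie above $v_3$. The profile takes constant values $F_1,F_2>2R$ on the two gaps, and a value $F_3\in(0,R]$ just above $v_3$. Reflect the highest mirror alone in the middle one. This is allowed, since its charge is $F_3-F_2<0$ and $F-F_I=F_3$ on $(v_2,v_3)$.

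The resulting datum has two mirrors below $v_2$, of charges $F_1$ and $F_2-F_3$, both greater than $F_3$. The third mirror is at height $v_2$, and the true ovals are above it. Write
$$F_3=2Q,\qquad F_1=2(a_1+Q),\qquad F_2-F_3=2(a_2+Q),\qquad a_1,a_2>0 .$$
The third mirror has charge $-2(a_1+a_2+Q)$.

*Step 3: finding the handle.* By Lemma 4.1 we may use any surface with this datum. We take a tree with a vertex just below $v_2$ at which four edges meet. Two go down, and give Möbius bands $M_1,M_2$. One goes up to the third mirror, and gives a Möbius band $M_3$. The last is a cylinder $D$ of circumference $2Q$ that goes up to a planar surface carrying the true ovals.

Glue the four boundary circles according to the following cyclic words, read from left to right:
$$\partial M_1=s_1A_1t_1A_1',\qquad\partial M_2=s_2A_2t_2A_2',\qquad \partial M_3=A_1t_1A_1'A_2t_2A_2',\qquad\partial D=s_1s_2 .$$
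Here $|s_i|=|t_i|=Q$ and $|A_i|=|A_i'|=a_i$. The critical graph has the four edges $s_i$ and $A_it_iA_i'$, and two vertices. These are the end $z$ of $s_1$, which is the start of $s_2$, and the end $z'$ of $s_2$, which is the start of $s_1$. It has four faces, so it is planar, as required.

A vertical segment that crosses a Möbius band joins antipodal points of its boundary. Hence there is a vertical strip that goes from $s_1$ across $M_1$ to $t_1$, then across $M_3$ to $t_2$, and then across $M_2$ to $s_2$. Its two sides leave $z$ downwards and end at $z'$, so they form a bigon.

The complement of the strip in $M_1\cup M_2\cup M_3$ consists of three rectangles. Orient their vertical lines from $A_1$ to $A_1'$, from $A_2'$ to $A_2$, and from $A_1'A_2$ to $A_2'A_1$. These orientations agree along the gluings. So the bigon bounds an orientable subsurface without ovals, and the leaf contains a slit sum $X'\#S$.

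Since $m=3$, the surface $S$ is a torus and $X'$ has type $N_{1,k}$. By Corollary 3.5(2) we may assume that $X'$ has a core. Its complement in $X'\#S$ is orientable. ∎

## 5. Connectedness of period fibers on surfaces with one handle

Let $N=S_{1,k}$ with $k\ge2$, and $H=H_1(N,\mathbb Z)$. A *homological marking* of a surface is an identification of its first homology group with $H$ that preserves the intersection form and each class $b_i$. Two markings differ by an element of
$$\Gamma\simeq\mathrm{SL}(2,\mathbb Z)\ltimes\operatorname{Hom}(\mathbb Z^2,B).$$

### 5.1. Proof of Theorem 1.5

Fix an injective period $(x,y)$ with $x(y)=A>0$, and put $q=x|_B$. For $a\in H$ we write $p(a)$ for the corresponding complex period on the oriented surface $N$.

Let $\mathcal D\subset B\otimes\mathbb R$ be the set of vectors $w=-\sum v_ib_i$ realized by planar surfaces with charges $q$. Such a surface has area $q(w)$. The set $\mathcal D$ is open, because collars can be lengthened or slightly shortened, and it is invariant under positive scaling. It is also connected: lengthening all collars leads into the non-empty convex subset where every positive oval is below every negative one. Hence
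$$\mathcal D_A=\{w\in\mathcal D:\ q(w)<A\}$$
is non-empty, open and connected.

*Step 1: parametrizing the splittings.* For a splitting $H=W\oplus B$, let $w(W)$ be the component of $y$ in $B\otimes\mathbb R$. Let $\Theta=\Im\, p(H)$. This is a dense subgroup of $\mathbb R$ of rank two, and $\Im\, p:W\to\Theta$ is an isomorphism for every $W$.

The complements of $B$ are the graphs of the homomorphisms from a fixed complement $W_0$ to $B$. The two coordinates of $y$ modulo $B$ form a basis of $\Theta$. Hence $W\mapsto w(W)$ is a bijection onto the dense set
$$\mathcal W=w(W_0)+B\otimes\Theta .$$

If $w(W)\in\mathcal D_A$, the periods on $W$ have area $A-q(w(W))>0$, and they define a torus $E$. Let $P$ be any planar surface realizing $w(W)$. Then $P\#E$ lies in the fiber over $(x,y)$. By Lemma 4.1, its component in the fiber depends only on $w=w(W)$. We denote it by $c(w)$.

Thus the fiber is non-empty. By Corollary 3.5(1), each of its components is $c(w)$ for some $w\in\mathcal W\cap\mathcal D_A$.

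*Step 2: moving a parallelogram.* Let $\theta>0$ be a primitive element of $\Theta$, and let $a\in W$ satisfy $\Im\, p(a)=\theta$. Suppose that the collar of $b_i$ in $P$ has height greater than $\theta$. Choose in it a horizontal annulus of height $\theta$, and a segment $s$ of vector $p(a)$ that crosses this annulus. The segment is embedded, since the height is monotone along it. The annulus cut along $s$ is a parallelogram $\Pi$. Let $Z$ be the cylinder obtained by cutting $E$ along a closed geodesic of class $a$.

Start the slit of $P\#E$ at the origin of $s$, and lengthen it until it is all of $s$ in $P$ and the whole closed geodesic in $E$. We obtain a surface $Y$ in which $Z$ is glued to the slanted sides of $\Pi$, and the rest of $P$ is glued to its horizontal sides.

Let $P'$ be obtained from $P$ by deleting the annulus and regluing so that the endpoints of $s$ match. Let $E'$ be the torus obtained from $Z\cup\Pi$ by gluing the horizontal sides of $\Pi$ together. In $P'\#E'$, lengthen a horizontal slit until it is this common side in $E'$ and the whole gluing circle in $P'$. The result is again $Y$.

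Hence $c(w)=c(w')$, where $w'=w\pm\theta b_i$ is obtained from $w$ by shortening the $i$-th collar by $\theta$.

*Step 3: connecting the splittings.* Join two points of $\mathcal W\cap\mathcal D_A$ by a path in $\mathcal D_A$, and let $\mathcal K\subset\mathcal D_A$ be a compact neighborhood of the path. By compactness there is $\varepsilon>0$ such that every $w\in\mathcal K$ is realized with all collars higher than $\varepsilon$.

The Euclidean algorithm gives a basis $\theta_1,\theta_2$ of $\Theta$ made of arbitrarily small positive numbers, in particular smaller than $\varepsilon$. By Step 2, $c$ takes the same value at any two points of $\mathcal W\cap\mathcal K$ that differ by some $\theta_jb_i$.

Approximate the path by a finite sequence of points of $\mathcal W$ with small consecutive differences. Each difference is $\sum_{i<k}\rho_ib_i$, with small $\rho_i\in\Theta$. Write $\rho_i$ as a sum of terms $\pm\theta_j$. Order the terms so that, as long as both signs remain, a positive one is added when the partial sum is negative, and a negative one otherwise. The partial sums are then bounded by $|\rho_i|+\max(\theta_1,\theta_2)$.

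So the two points are joined inside $\mathcal K$ by steps $\pm\theta_jb_i$, and $c$ is constant. ∎

### 5.2. Transfer of the dynamics

The following is proved in the Appendix.

**Proposition 5.1.** *Let $\mathcal Q$ correspond to a non-resonant level of type $S_{1,k}$, $k\ge2$. Then $\Gamma$ acts ergodically on $\mathcal Q$. If $k\ge3$, the orbit of every injective period is dense in $\mathcal Q$.*

**Corollary 5.2.** *Theorems 1.2 and 1.3 hold in type $S_{1,k}$.*

*Proof.* The period map from the marked level to $\mathcal Q$ is an equivariant submersion. By Theorem 1.5, a union of injective leaves lifts to the full preimage of a $\Gamma$-invariant subset of $\mathcal Q$. The preimage under a submersion of a null, conull or dense set has the same property. ∎

**Remark 5.3.** Theorem 1.3 fails in type $S_{1,2}$. In the coordinates of the Appendix, for any $s\in\mathbb R$ the condition $\xi-s\det(\eta,\cdot)\in q_1\mathbb Z^2$ defines a proper closed invariant subset of $\mathcal Q$. For $s\neq 0$ it contains injective periods.

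## 6. Proof of Theorems 1.2 and 1.3

Throughout this section, $\mathcal L$ is a non-resonant level. The statements on density are made under the hypotheses of Theorem 1.3.

### 6.1. Three crosscaps

Let $N=N_{3,k}$ with $k\ge1$, and let $\ell_1,\dots,\ell_k$ be the lengths of the ovals. For $\epsilon\in\{\pm1\}^k$, let $T_\epsilon$ be the level of type $S_{1,k+1}$ with the same area as $\mathcal L$ and with charges
$$\epsilon_1\ell_1,\ \dots,\ \epsilon_k\ell_k,\ -\textstyle\sum_i\epsilon_i\ell_i .$$
It is non-resonant. Gluing the last oval antipodally makes it a section of $\mathcal L$. By Proposition 4.3, every injective leaf meets some $T_\epsilon$. By Corollary 5.2, the foliation is ergodic on each $\operatorname{Sat}(T_\epsilon)$.

We claim that $\operatorname{Sat}(T_\epsilon)$ meets $\operatorname{Sat}(T_{\epsilon'})$ when $\epsilon$ and $\epsilon'$ differ at a single index $i$. For $k=1$ it suffices to reverse the orientation. For $k\ge2$, let $I=\{i\}$ and let $J$ consist of the other true ovals. Choose distinct generic heights, with the positive true ovals below the mirror and the negative ones above it. Both partial data in Lemma 4.2 are then realized, and reflecting $I$ changes $\epsilon$ into $\epsilon'$. Scale the heights down and add a torus along a slit to obtain the right area. This proves the claim.

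The sets $\operatorname{Sat}(T_\epsilon)$ are open, so $\mathcal L$ is ergodic.

If $g\ge4$, then $k+1\ge3$. By Corollary 5.2, the closure of an injective leaf contains some $\operatorname{Sat}(T_\epsilon)$. By the claim, it then contains injective leaves that meet the neighboring sections, and hence it contains every $\operatorname{Sat}(T_{\epsilon'})$. So it is $\mathcal L$.

### 6.2. The inductive step

Let $N=S_{h,k}$ with $h,k\ge2$, or $N=N_{m,k}$ with $m\ge4$. We argue by induction on $h$ or $m$. Let $A$ be the area on $\mathcal L$. We define a space $\Delta$ of *decorations*, and for each $d\in\Delta$ a level $\mathcal L_d$ of smaller type that maps to $\mathcal L$.

- In the dividing case, $d$ is a flat torus of area less than $A$. The level $\mathcal L_d$ has type $S_{h-1,k}$, the same charges as $\mathcal L$, and the complementary area. The map is the slit sum with $d$. Two decorations are *compatible* if their total area is less than $A$.
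- In the non-dividing case, $d$ is a positive number. The level $\mathcal L_d$ has type $N_{m-1,k+1}$, area $A$, and the ovals of $\mathcal L$ together with one of length $d$. The map is the antipodal gluing of that oval. Any two decorations are compatible.

The union $T$ of the $\mathcal L_d$ is a section of $\mathcal L$. By Corollary 3.5 it meets every injective leaf. The level $\mathcal L_d$ is non-resonant whenever $d$ decorates an injective surface, and in particular for almost every $d$. The inductive hypothesis then applies to it. Note that $N_{m-1,k+1}$ has the same genus $g$ as $N_{m,k}$.

Let $T_2$ be the analogous section with two decorations, built from surfaces of type $S_{h-2,k}$ or $N_{m-2,k+2}$. Every compatible pair $(d_1,d_2)$ occurs in $T_2$. Indeed, by Lemma 4.1 any nonzero charges of sum zero occur on planar surfaces of any area, and we can add tori or balance the charges with further mirrors. A surface of $T_2$ comes both from $\mathcal L_{d_1}$ and from $\mathcal L_{d_2}$.

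*Ergodicity.* Let $Z\subset\mathcal L$ be a saturated Borel set. Let $\Lambda$ be the set of decorations $d$ for which the preimage of $Z$ in $\mathcal L_d$ is conull. For almost every other $d$, this preimage is null.

Pulling back to $T_2$ in the two possible ways shows that, for almost every compatible pair, $d_1\in\Lambda$ if and only if $d_2\in\Lambda$. Any two decorations are compatible with a common set of positive measure. So $\Lambda$ is null or conull, and hence so is $Z$.

*Density.* Let $Z$ be the closure of an injective leaf, and let $\Lambda$ be the set of decorations $d$ for which $\mathcal L_d$ maps into $Z$. It is closed, because $T\to\Delta$ is a submersion.

By induction, $\Lambda$ contains a decoration $d_1$ of some surface in the leaf. So $Z$ contains all surfaces of $T_2$ with first decoration $d_1$. Almost all of them are injective, since each rational relation between their periods cuts out a null set. By induction again, $\Lambda$ contains almost every decoration compatible with $d_1$, and hence every one.

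In the non-dividing case this gives $\Lambda=\Delta$. In the dividing case we repeat the argument, starting from second decorations of arbitrarily small area, and reach the same conclusion. Thus $Z$ contains every injective leaf, and $Z=\mathcal L$.

### 6.3. Dividing curves with one oval

Let $N=S_{h,1}$ with $h\ge2$. Here we work in $\Omega(N)$. The oval has period zero, so Lemma 3.2 turns it into a bigon. The surface is then a closed translation surface $S$ of genus $h$ cut along a horizontal slit.

The slit can be shortened and moved, so the leaf depends only on the leaf of $S$. The periods of the slit surface are those of $S$. Thus the translation surfaces of genus $h$ and area $A$ form a section that meets every leaf, and ergodicity follows from Theorem 3.1(2).

This completes the proof of Theorems 1.2 and 1.3. Corollary 1.4 is the case $N=N_{g+1,0}$. ∎

## 7. Appendix: proof of Proposition 5.1

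Fix a splitting $H=\mathbb Z^2\oplus B$, and write $x=(\xi,q)$ and $y=(\eta,w)$. Then
$$\mathcal Q=\{(\xi,\eta,w):\ \xi(\eta)+q(w)=A\}.$$
The group $\mathrm{SL}(2,\mathbb Z)$ acts linearly on $\eta$ and dually on $\xi$. An element $\varphi\in\operatorname{Hom}(\mathbb Z^2,B)$ acts by
$$(\xi,\eta,w)\mapsto(\xi-q\circ\varphi,\ \eta,\ w+\varphi(\eta)).$$
For $\eta\ne0$, the subset $\mathcal Q_\eta$ with fixed $\eta$ is an affine space. Since $q\neq0$, the real homomorphisms $\varphi$ act on it transitively by translations.

*The case $k=2$.* Here $w$ is determined by $(\xi,\eta)$. The set $\{\eta\ne0\}$ is the homogeneous space $G/U$, where $G=\mathrm{SL}(2,\mathbb R)\ltimes\mathbb R^2$ and $U\subset\mathrm{SL}(2,\mathbb R)$ is a unipotent one-parameter subgroup. The group $\Gamma$ is a lattice in $G$.

A bounded $\Gamma$-invariant function on $G/U$ is a $U$-invariant vector of $L^2(\Gamma\backslash G)$. In a unitary representation of $\mathrm{SL}(2,\mathbb R)$, every $U$-invariant vector is invariant under the whole group [Mo]. So the function depends only on $\xi\in\mathbb R^2/q_1\mathbb Z^2$. It is constant, because $\mathrm{SL}(2,\mathbb Z)$ acts ergodically on this torus.

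*The case $k\ge3$.* We claim that, outside a countable set of slopes of $\eta$, the integral $\varphi$ give a dense group of translations of $\mathcal Q_\eta$.

Suppose that $\eta$ has irrational slope and that this group is not dense. Then some nonzero linear form takes integer values on it. Such a form can be written
$$\varphi\mapsto q(\varphi u)+\mu(\varphi\eta)=\operatorname{tr}(\varphi\psi),\qquad\text{where }\psi(b)=q(b)\,u+\mu(b)\,\eta,$$
for some $u\in\mathbb R^2$ and $\mu\in\operatorname{Hom}(B,\mathbb R)$. Thus $\psi\neq0$ and $\psi(B)\subset\mathbb Z^2$. We have
$$\det(\eta,\psi(b))=\det(\eta,u)\,q(b).$$
Moreover $\det(\eta,u)\ne0$, since otherwise $\psi(B)\subset\mathbb R\eta\cap\mathbb Z^2=0$. Hence $\eta$ is parallel to $q_2\psi(b_1)-q_1\psi(b_2)$. This vector is nonzero, because $\psi(b_1)\ne0$ and $q_1/q_2$ is irrational. There are countably many $\psi$, so the claim follows.

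An invariant measurable function therefore depends only on $\eta$. It is constant, because $\mathrm{SL}(2,\mathbb Z)$ acts ergodically on $\mathbb R^2$.

Finally, let $(x,y)$ be injective. Then $\eta$ has irrational slope, so its $\mathrm{SL}(2,\mathbb Z)$-orbit is dense in $\mathbb R^2$. Let $\eta_\infty\neq 0$ have non-exceptional slope, and choose points of the orbit of $(x,y)$ with $\eta_n\to\eta_\infty$. Suitable real $\varphi_n$ move these points into a bounded set, and rounding the $\varphi_n$ to integral homomorphisms causes a bounded error. So the orbit closure meets $\mathcal Q_{\eta_\infty}$, and by the claim it contains it. These subsets are dense in $\mathcal Q$. ∎
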